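\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dlog}{dlog}

\title{Existence and interpolation for curves in tori with large contact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
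We solve the existence and interpolation problems for unobstructed curves of positive genus in an algebraic torus, when the contact orders are large multiples of given vectors. Such curves exist and pass through $m$ general points exactly when the dimension count allows it in every quotient torus. There are no exceptions, in any genus or dimension. We also determine when there is a non-superabundant tropical curve with the same discrete data. The algebraic and tropical existence criteria differ by one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Main results}
Let $\bv=(v_1,\ldots,v_n)$ be a \emph{degree}, that is, a tuple of nonzero vectors of $\ZZ^r$ that span $\RR^r$ and add up to zero. A \emph{curve of genus $g$ and degree $\bv$} in $T=(\CC^*)^r$ is a smooth projective pointed curve $(C,p_1,\ldots,p_n)$ of genus $g$ together with a morphism
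\[
f:C\setminus\{p_1,\ldots,p_n\}\to T
\]
whose vector of orders of vanishing at $p_i$ is $v_i$. The $v_i$ record the contact orders with the boundary of a toric compactification of $T$. The curve is \emph{unobstructed} if its logarithmic normal sheaf has vanishing $H^1$. In that case it moves, up to translation in $T$, in a smooth family of dimension
\[
\rho=3g-3+n-rg .
\]
We recall the deformation theory in Section~\ref{sec:prelim}.

The same count can be made in each quotient of $T$. For a linear subspace $F\subsetneq\RR^r$, let $s_F$ be its codimension, let $n_F$ be the number of indices $i$ with $v_i\notin F$, and put
\[
\rho_F=3g-3+n_F-s_F\,g .
\]
Our main result says that, once the contact orders are scaled up, these numbers decide whether unobstructed curves exist and how many general points they pass through.

\begin{theorem}\label{thm:main}
Let $g\geq1$ and $m\geq0$, and let $\bv$ be a degree. The following are equivalent.
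\begin{enumerate}[(i)]
\item For every linear subspace $F\subsetneq \RR^r$,
\begin{equation}\label{eq:main}
\rho_F\geq 0\qquad\text{and}\qquad \rho_F+s_F\geq m(s_F-1).
\end{equation}
\item For some integer $N\geq1$, there is an unobstructed curve of genus $g$ and degree $N\bv$ through $m$ general points of $T$.
\item The same holds for every sufficiently large integer $N$.
\end{enumerate}
\end{theorem}

It is enough to test \eqref{eq:main} on the subspaces spanned by subsets of the $v_i$. The answer therefore depends only on the matroid of $\bv$. The case $m=0$ is the existence problem, and the criterion is then $\rho_F\geq0$ for all $F$. The tropical existence problem has a slightly different answer.

\begin{theorem}\label{thm:trop}
Let $g\geq1$ and let $\bv$ be a degree. If $\rho_F\geq1$ for every $F\subsetneq\RR^r$, then for every sufficiently large $N$ there is a trivalent non-superabundant tropical curve in $\RR^r$ of genus $g$ and degree $N\bv$. Otherwise, for every $N$, all tropical curves of genus $g$ and degree $N\bv$ are superabundant.
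\end{theorem}

The proof of Theorem~\ref{thm:main} has two further consequences. The first is that for almost all degrees neither the scaling nor the quotients are needed.

\begin{corollary}\label{cor:almost-all}
Fix $g\geq1$, $n>r\geq1$ and $m\geq0$ with $\rho\geq0$ and $\rho+r\geq m(r-1)$. Among the degrees whose entries have absolute value at most $H$, the proportion that admit an unobstructed curve of genus $g$ through $m$ general points tends to $1$ as $H\to\infty$.
\end{corollary}

The second concerns torsion divisors.

\begin{corollary}\label{cor:dense}
Suppose that $g\geq 1$ and that $\rho_F\geq0$ for all $F$. The pointed curves on which the divisor $\sum_i\langle\chi,v_i\rangle p_i$ is torsion for every $\chi\in(\ZZ^r)^\vee$ are dense in $M_{g,n}$ for the Euclidean topology.
\end{corollary}

\subsection{Context and motivation}

\subsubsection{Existence and interpolation}
For curves in projective space, the search for families of the expected dimension beyond the Brill--Noether range goes back to Sernesi~\cite{Ser}. The interpolation problem for Brill--Noether curves was solved by Larson and Vogt~\cite{LV}, who found that the dimension count is correct with four exceptions. Brill--Noether questions for toric surfaces are studied by Cela and Lian~\cite{CL}.

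With prescribed contact orders, the pointed curves that carry a map of degree $\bv$ form an intersection of $r$ double ramification loci in $M_{g,n}$. The corresponding virtual classes are constructed in~\cite{HPS,MR}, and they govern the logarithmic Gromov--Witten theory of toric varieties~\cite{RUK}. These constructions do not say whether there is any smooth curve near which the locus has the expected dimension. For $r=1$ this is a question of Hurwitz theory, and for $r=2$ the curves through general points are counted by Mikhalkin's correspondence theorem~\cite{Mik}. We know of no earlier criterion for interpolation that applies to all $g\geq 1$, all $r$ and all directions $v_i$.

\subsubsection{Superabundance}
A tropical curve is superabundant if its cycles impose dependent conditions on the edge lengths. Lifting theorems in arbitrary genus, such as~\cite{CFPU}, start from a curve that is not superabundant. In genus one the superabundant curves are understood as well~\cite{Spe,RSW}, and Cela and Koyama have recently proved a correspondence theorem~\cite{CK}. Theorem~\ref{thm:trop} determines, up to scaling, the discrete data for which non-superabundant curves exist at all.

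\subsubsection{The method}
We first replace $\dlog f$ by an arbitrary vector-valued differential with residues $v_i$. The unobstructedness and interpolation conditions still make sense for it, and can be tested on a totally degenerate curve. If the dual graph is planar, the test is the infinitesimal rigidity of a triangulated disc in $\RR^r$ whose boundary polygon has sides $v_i$. This is a form of Maxwell's duality between flows and reciprocal figures~\cite{Max}. Under \eqref{eq:main}, the matroid union theorem supplies a rigid disc.

To return from differentials to maps we use differentials with imaginary periods, as Grushevsky and Krichever~\cite{GK} and Lang~\cite{Lang} do. Their periods form the Betti map of the Abel--Jacobi section. The rank of Betti maps was studied by Andr\'e, Corvaja and Zannier~\cite{ACZ} and by Gao~\cite{Gao}. Gao's rank formula, which rests on the mixed Ax--Schanuel theorem, offers another approach to the case $m=0$ and to Corollary~\ref{cor:dense}. We do not use these results. We do borrow from~\cite{ACZ} the idea of separating holomorphic from antiholomorphic variables and then applying monodromy, which in our situation is elementary.

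The proof of Theorem~\ref{thm:trop} uses Tutte's equilibrium equations~\cite{Tut} and a version with pinned vertices of Connelly's edge-splitting argument~\cite{Con}.

\subsection{Limitations and future directions}
The proof gives no explicit bound on $N$. Some lower bound is necessary, since there is no curve of positive genus and degree $(1,-1)$ in $\CC^*$. It would be interesting to find the true threshold. Genus zero is not treated: scaling has no effect there, and our construction uses the freedom provided by a cycle.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and assume $g\geq1$ throughout. A \emph{real degree} is a tuple of nonzero vectors that span $\RR^r$ and add up to zero. The numbers $n_F$ and $\rho_F$ are defined for it as before. Its images in $\RR^r/F$ span and add up to zero, so
\begin{equation}\label{eq:trivial}
n_F\geq s_F+1 .
\end{equation}
For $U\subset\{1,\ldots,n\}$ we write $\langle U\rangle$ for the span of the $v_i$ with $i\in U$. We put $M=(\CC^r)^\vee$.

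\begin{definition}
Let $\bv$ be a real degree. A \emph{datum} of type $(g,\bv,m)$ is a stable pointed curve $(C,p_1,\ldots,p_n,q_1,\ldots,q_m)$ of genus $g$, together with a differential
\[
\omega\in H^0(C,K_C(D))\otimes\CC^r,\qquad \operatorname{Res}_{p_i}\omega=v_i .
\]
Here $K_C$ is the dualizing sheaf, $D=\sum p_i$ and $Q=\sum q_j$. The datum is \emph{regular} if the multiplication map
\[
\mu_\omega:H^0(C,K_C(Q))\otimes M\to H^0(C,K_C^{2}(D+Q)),\qquad \eta\otimes\chi\mapsto \eta\cdot\langle\chi,\omega\rangle,
\]
is injective.
\end{definition}

Let $f$ be a curve in $T$ and let $\omega=\dlog f$. The logarithmic normal sheaf is defined by the exact sequence
\[
0\to T_C(-D)\xrightarrow{\ \omega\ }\cO_C\otimes\CC^r\to\cN_f\to0 .
\]
First order deformations of $(C,D,f)$ with fixed degree are classified by $H^0(\cN_f)$, and obstructions lie in $H^1(\cN_f)$. If $H^1(\cN_f)=0$, the moduli space is smooth at $f$, of dimension $\chi(\cN_f)=\rho+r$. We say that unobstructed curves pass through $m$ general points if the evaluation map to $T^m$, from the space of unobstructed curves with $m$ further marked points, is dominant. For $m=0$ this means that an unobstructed curve exists.

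\begin{lemma}\label{lem:dictionary}
Unobstructed curves of genus $g$ and degree $\bw$ pass through $m$ general points if and only if there is a regular datum of type $(g,\bw,m)$ on a smooth curve whose differential has the form $\dlog f$.
\end{lemma}

\begin{proof}
Twist the sequence above by $-Q$. Serre duality identifies $H^1(\cN_f(-Q))^\vee$ with the kernel of $\mu_\omega$. In the same way, $H^1(\cN_f)^\vee$ is the kernel of its restriction to $H^0(K_C)\otimes M$. In particular regularity implies that $f$ is unobstructed.

Suppose that $f$ is unobstructed and that $\omega$ does not vanish at any $q_j$. The fiber of $\cN_f$ at $q_j$ is then the normal space of the curve. So the evaluation map is submersive exactly when $H^0(\cN_f)\to\cN_f|_Q$ is onto, that is, when $H^1(\cN_f(-Q))=0$. Both submersivity and regularity are open conditions, so the assumption on the $q_j$ is harmless. In characteristic zero, a morphism of smooth varieties with irreducible target is dominant if and only if it is somewhere submersive.
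\end{proof}

\begin{lemma}\label{lem:necessary}
If there is a regular datum of type $(g,\bv,m)$ on a smooth curve, then \eqref{eq:main} holds for all $F$.
\end{lemma}

\begin{proof}
Let $D_F$ be the sum of the $p_i$ with $v_i\notin F$. If $\chi$ lies in the annihilator $F^\perp\subset M$, then $\langle\chi,\omega\rangle$ has poles only on $D_F$. Hence $\mu_\omega$ restricts to injections
\[
H^0(K_C)\otimes F^\perp\to H^0(K_C^2(D_F)),\qquad
H^0(K_C(Q))\otimes F^\perp\to H^0(K_C^2(D_F+Q)).
\]
The first gives $gs_F\leq 3g-3+n_F$, which is $\rho_F\geq0$ and settles the case $m=0$. For $m\geq1$ the second gives $(g+m-1)s_F\leq3g-3+n_F+m$, which is the other inequality.
\end{proof}

The matroid union theorem~\cite[Section 11.3]{Ox} states the following. Let matroids with rank functions $\operatorname{rk}_\alpha$ be given on a finite set $E$. The largest size of a union of independent sets, one from each matroid, is
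\[
\min_{A\subset E}\Big(|E\setminus A|+\sum_\alpha\operatorname{rk}_\alpha(A)\Big).
\]
We use it in the following form, where $t_+=\max(t,0)$.

\begin{lemma}\label{lem:packing}
Let $d_1,\ldots,d_h$ be nonnegative integers. Suppose that
\begin{equation}\label{eq:packing}
n_F\geq\sum_{\alpha=1}^h(s_F-d_\alpha)_+\qquad\text{for all }F\subsetneq\RR^r .
\end{equation}
Then there are disjoint sets $U_1,\ldots,U_h\subset\{1,\ldots,n\}$ with $|U_\alpha|=\dim\langle U_\alpha\rangle=(r-d_\alpha)_+$.
\end{lemma}

\begin{proof}
Apply the theorem to the truncations of the matroid of $\bv$ to the ranks $k_\alpha=(r-d_\alpha)_+$. We need $|E\setminus A|\geq\sum_\alpha(k_\alpha-\dim\langle A\rangle)_+$ for all $A$. This is trivial if $A$ spans. Otherwise it follows from \eqref{eq:packing} for $F=\langle A\rangle$.
\end{proof}

\section{Degenerate curves and rigid discs}

In this section $\bv$ is a real degree. We show that \eqref{eq:main} implies the existence of a regular datum.

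\subsection{Marked discs}

\begin{definition}
A \emph{marked disc} of type $(g,\bv,m)$ is an oriented closed disc glued from triangles, with multiple edges allowed. It has $g$ interior vertices, and its boundary edges are labeled bijectively by $p_1,\ldots,p_n,q_1,\ldots,q_m$.

A \emph{placement} is a function $\varphi$ from the vertices to $\RR^r$ whose increment is $v_i$ along the oriented edge $p_i$ and $0$ along each edge $q_j$.

A \emph{block} is a class of vertices for the equivalence relation generated by the edges $p_i$. A \emph{motion} is a function $\psi$ from the vertices to $M$, constant on blocks, such that
\[
\langle\psi(P)-\psi(P'),\ \varphi(P)-\varphi(P')\rangle=0
\]
for every interior edge $PP'$. The placement is \emph{rigid} if every motion is constant.
\end{definition}

Since $\sum v_i=0$, the boundary vertices can be placed, uniquely up to a translation which we fix. The positions of the interior vertices are arbitrary. Each interior vertex is a block by itself.

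The dual graph $\Gamma$ has a vertex for each triangle, a bounded edge for each interior edge, and a leg for each boundary edge. It is connected and trivalent. The disc with its interior vertices removed retracts onto $\Gamma$, so $b_1(\Gamma)=g$.

A \emph{flow} on $\Gamma$ assigns values to the oriented edges and legs, changes sign with the orientation, and has outgoing sum zero at each vertex. Flows on $\Gamma$ are the same as $1$-cocycles on the disc. They are therefore the increments of functions on the vertices of the disc, and such a function is unique up to a constant.

\begin{proposition}\label{prop:degenerate}
If a marked disc of type $(g,\bv,m)$ has a rigid placement, then there is a regular datum of type $(g,\bv,m)$ on a smooth curve.
\end{proposition}

\begin{proof}
Let $C_0$ be the stable curve with dual graph $\Gamma$ and rational components. Taking residues identifies $H^0(K_{C_0}(D+Q))$ with the space of complex flows on $\Gamma$. The placement $\varphi$ thus defines a differential $\omega_0$. It has residue $v_i$ at $p_i$ and no pole at $q_j$, so it is a datum.

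In the same way, elements $\eta$ of $H^0(K_{C_0}(Q))\otimes M$ correspond to $M$-valued functions $\psi$ that are constant on blocks, modulo constants. At the node dual to $PP'$, the coefficient of $(dz/z)^2$ in $\mu_{\omega_0}(\eta)$ is
\[
\langle\psi(P)-\psi(P'),\ \varphi(P)-\varphi(P')\rangle .
\]
If $\mu_{\omega_0}(\eta)=0$, then $\psi$ is a motion, and so $\eta=0$. Hence the datum is regular.

Over a versal deformation of the pointed curve $C_0$, the spaces $H^0(K(Q))$, $H^0(K(D))$ and $H^0(K^2(D+Q))$ form vector bundles. The residue map from the second onto the space of tuples with sum zero is surjective. So $\omega_0$ extends to the nearby fibers with the same residues. Injectivity of a map of vector bundles is an open condition, and the extension is regular on nearby smooth fibers.
\end{proof}

\subsection{Construction of rigid discs}

\begin{construction}\label{con:disc}
Assume $m\neq1$. We build a disc by gluing triangles around an interior vertex $o$, starting from an edge $ox_0$ to a boundary vertex $x_0$. At each stage there is a \emph{front}, a path from $o$ to the latest boundary vertex $z$. It is either a single edge $(o,z)$, which we call state~I, or a path $(o,y,z)$, which we call state~II.

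To \emph{attach a label}, take the last edge $Pz$ of the front and glue a triangle $Pzz'$ to it. Its side $zz'$ is a boundary edge carrying the label, and $Pz'$ replaces $Pz$ in the front. To \emph{attach a set} $U\subset\{1,\ldots,n\}$, attach the labels $p_i$, $i\in U$, in any order. The set may be empty.

There are five kinds of steps. Each uses one set $U$ and has a \emph{defect} $d$.
\begin{itemize}
\item[(S)] Defect $1$, from the initial edge to state I. Attach $U$.
\item[(V1)] Defect $2$, from I to II. Glue a triangle $ozy$ with a new vertex $y$ along $oz$. The front becomes $(o,y,z)$. Attach $U$.
\item[(V2)] Defect $3$, from II to II. Glue on the cone over the front $(o,y,z)$ with a new apex $y'$, which consists of the triangles $oyy'$ and $yzy'$. The front becomes $(o,y',z)$. Attach $U$.
\item[(B1)] Defect $1$, from I to I. Attach a new label $q_j$, and then attach $U$.
\item[(B2)] Defect $2$, from II to I. Attach a new label $q_j$, so that the front is $(o,y,z')$. Glue a triangle $oyz'$ along both edges of the front, which becomes $(o,z')$. Attach $U$.
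\end{itemize}

If $m=0$, we perform the sequence
\[
\mathrm S\quad(g=1),\qquad\qquad \mathrm S\ \mathrm{V1}\ (\mathrm{V2})^{g-2}\quad(g\geq2).
\]
For $g\geq2$ we then return to state I by gluing a triangle along both edges of the front.

If $m\geq2$, put $k=m-1$ and $t=\min(k,g-1)$. We perform
\[
\mathrm S\ (\mathrm{B1})^k\quad(g=1),\qquad\qquad
\mathrm S\ \mathrm{V1}\ (\mathrm{V2})^{g-1-t}\ \mathrm{B2}\ (\mathrm{V1}\ \mathrm{B2})^{t-1}\ (\mathrm{B1})^{k-t}\quad(g\geq2),
\]
and then attach the last label $q_m$.

In both cases we require the sets $U$ to partition $\{1,\ldots,n\}$, with the first one nonempty. We finish by identifying the front $(o,z)$ with the initial edge $(o,x_0)$. The result is a marked disc of type $(g,\bv,m)$. Its interior vertices are $o$ and the $g-1$ vertices created by the steps V1 and V2.
\end{construction}

\begin{lemma}\label{lem:rigid}
Suppose that $\dim\langle U\rangle\geq r-d$ at every step of Construction~\ref{con:disc}. Then a general placement is rigid.
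\end{lemma}

\begin{proof}
Apart from the block of $x_0$, each block is created by exactly one step. It is an interior vertex for the steps S, V1 and V2, and a boundary block for B1 and B2. Let $z$ be the last boundary vertex at the beginning of a step, with $z=x_0$ for S. The step involves $d$ interior vertices $P_1,\ldots,P_d$: these are $o$ for S and B1, the pair $o,y$ for V1 and B2, and $o,y,y'$ for V2.

Consider the edges that join the new block to earlier blocks at the end of the step. They are interior edges of the final disc. In each of the five cases their increments under $\varphi$ span
\[
\langle U\rangle+\sum_{l=1}^d\RR\cdot\big(\varphi(P_l)-\varphi(z)\big).
\]
For B1 and B2 we use here that the two ends of the edge $q_j$ have the same position. The position of $z$ is fixed and those of the $P_l$ are general, so this space is $\RR^r$.

Let $\psi$ be a motion, normalized to vanish on the block of $x_0$. If it vanishes on the blocks created before some step, its value on the new block annihilates $\RR^r$. By induction $\psi=0$.
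\end{proof}

\begin{proposition}\label{prop:datum}
If $m\neq1$ and \eqref{eq:main} holds for all $F$, then there is a regular datum of type $(g,\bv,m)$ on a smooth curve.
\end{proposition}

\begin{proof}
We check \eqref{eq:packing} for the defects of the steps in Construction~\ref{con:disc}. Write $s=s_F$. All defects are at least $1$, so there is nothing to check for $s=1$.

Let $m=0$. If $g=1$ or $s=2$, the right side of \eqref{eq:packing} is $s-1$, and \eqref{eq:trivial} applies. Otherwise the defects are $1,2,3,\ldots,3$ and the right side is $gs-(3g-3)$. The inequality is then $\rho_F\geq0$.

Let $m\geq2$. The second inequality of \eqref{eq:main} can be written as
\begin{equation}\label{eq:rewritten}
n_F\geq(g+k)s-(k+3g-2).
\end{equation}
There are $1+k-t$ steps of defect $1$, there are $2t$ of defect $2$, and there are $g-1-t$ of defect $3$. So there are $g+k$ steps, with total defect $k+3g-2$. For $s\geq3$, the inequality \eqref{eq:packing} is therefore exactly \eqref{eq:rewritten}. For $s=2$ it reads $n_F\geq1+k-t=\max(1,k-g+2)$, and it follows from \eqref{eq:trivial} and \eqref{eq:rewritten}.

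Lemma~\ref{lem:packing} now gives disjoint sets for the steps. Add all unused indices to the set of the step S. This set is nonempty: for $r\geq2$ it has at least $r-1$ elements, and for $r=1$ it contains every index. The result follows from Lemma~\ref{lem:rigid} and Proposition~\ref{prop:degenerate}.
\end{proof}

\begin{example}\label{ex:five}
Let $g=2$, $r=4$, $m=0$ and $\bv=(e_1,e_2,e_3,e_4,-e_1-e_2-e_3-e_4)$, so that $\rho=0$. Use the sets $\{1,2,3\}$ and $\{4,5\}$ for the steps S and V1. The boundary vertex $x_i$ is placed at $e_1+\cdots+e_i$, for $0\leq i\leq4$. The vertex $o$ is joined to $x_0,x_1,x_2,x_3$, and these four edges hold it in place. The vertex $y$ is then held by its edges to $x_3,x_4,x_0$ and $o$. These are all $3g-3+n=8$ interior edges, and $\mu_\omega$ is an isomorphism between spaces of dimension $8$.
\end{example}

\section{From differentials to maps}

The differential of Proposition~\ref{prop:datum} has no reason to be of the form $\dlog f$. In this section we show that its periods can be made purely imaginary, and then rational multiples of $2\pi i$, without losing regularity.

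\subsection{The period map}
Let $\cT$ be the Teichm\"uller space of curves of genus $g$ with $n+m$ marked points. On the reference surface, fix loops $A_1,B_1,\ldots,A_g,B_g$ that avoid the marked points and form a symplectic basis of the homology of the closed surface. For $x\in\cT$, let $\eta=(\eta_1,\ldots,\eta_g)$ be the normalized basis of holomorphic differentials and $\tau(x)$ its matrix of $B$-periods.

Fix a real degree $\bv$. For $a\in\CC^g\otimes\CC^r$ there is a unique datum $\omega_{x,a}$ on the curve $x$ with $A$-periods $2\pi i\,a$. Its $B$-periods have the form
\[
2\pi i\,\big(u(x)+\tau(x)a\big),
\]
where $u:\cT\to\CC^g\otimes\CC^r$ is holomorphic and depends linearly on $\bv$. Suppose that the curve is kept fixed and only the marked points move. Then $\tau$ is constant, and Riemann's reciprocity law for differentials of the third kind~\cite[Section III.3]{FK} gives
\begin{equation}\label{eq:reciprocity}
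du=\sum_{i=1}^n p_i^*\eta\otimes v_i .
\end{equation}

There is exactly one value of $a$ for which all periods are purely imaginary, namely
\[
a(x)=-\big(\tau(x)-\overline{\tau(x)}\big)^{-1}\big(u(x)-\overline{u(x)}\big).
\]
Put $\omega_x=\omega_{x,a(x)}$ and $b(x)=u(x)+\tau(x)a(x)$. We obtain a real analytic map
\[
\beta=(a,b):\cT\to\RR^{2gr}.
\]

\begin{lemma}\label{lem:submersion}
If $\omega_x$ is regular, then $\beta$ is a submersion at $x$.
\end{lemma}

\begin{proof}
For a tangent vector $\xi\in H^1(C,T_C(-D-Q))$ at $x$, put $\Phi(\xi)=du(\xi)+d\tau(\xi)\,a(x)$. Differentiating $b=u+\tau a$ gives $\Phi=db-\tau\,da$. Since $\operatorname{Im}\tau$ is invertible, $(a',b')\mapsto b'-\tau a'$ is a real linear isomorphism $\RR^{2gr}\to\CC^g\otimes\CC^r$. It thus suffices to show that $\Phi$ is surjective.

Deform $\omega_x$ in the direction $\xi$ with constant residues and $A$-periods. The derivative of its cohomology class has no residues, so it lies in $H^1(C,\CC)\otimes\CC^r$. Its $A$-periods vanish and its $B$-periods are $2\pi i\,\Phi(\xi)$. The classes with vanishing $A$-periods map isomorphically onto $H^1(C,\CC)/H^0(K_C)=H^1(\cO_C)$.

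By Griffiths' formula, the image of the derivative in $H^1(\cO_C)\otimes\CC^r$ is, up to sign, the contraction of $\xi$ with $\omega_x$. Indeed, if $\xi$ is given by a \v Cech cocycle of vector fields $\xi_{\alpha\alpha'}$, then the local derivatives of the differential differ on overlaps by the Lie derivatives $d(\omega_x(\xi_{\alpha\alpha'}))$. So $\Phi$ is identified with the contraction map
\[
H^1(T_C(-D-Q))\to H^1(\cO_C)\otimes\CC^r .
\]
Its Serre dual is the restriction of $\mu_{\omega_x}$ to $H^0(K_C)\otimes M$, which is injective.
\end{proof}

\subsection{Differentials with imaginary periods are general}

\begin{proposition}\label{prop:general}
If there is a regular datum of type $(g,\bv,m)$ on a smooth curve, then $\omega_x$ is regular for all $x$ in a dense open subset of $\cT$.
\end{proposition}

\begin{proof}
The source and target of the multiplication map form holomorphic vector bundles on $\cT$. Let $\delta(x,a)$ be the exterior power of $\mu_{\omega_{x,a}}$ of order equal to the rank of the source. It takes values in the fiber at $x$ of a holomorphic vector bundle, and it is holomorphic in $x$ and polynomial in $a$. It is nonzero exactly when $\omega_{x,a}$ is regular. By hypothesis there is a point $x_1$ with $\delta(x_1,\cdot)\not\equiv0$.

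The section $\delta(x,a(x))$ is real analytic and $\cT$ is connected. It is therefore enough to show that this section is not identically zero. Suppose that it is. For $x,x'\in\cT$, the matrix $\tau(x)-\overline{\tau(x')}$ is symmetric with positive definite imaginary part, hence invertible. Put
\[
a(x,x')=-\big(\tau(x)-\overline{\tau(x')}\big)^{-1}\big(u(x)-\overline{u(x')}\big).
\]
Then $\delta(x,a(x,x'))$ is holomorphic in $x$, antiholomorphic in $x'$, and zero on the diagonal. By the identity principle it vanishes on $\cT\times\cT$.

Take $x=x_1$. Let $x'$ be obtained from $x_1$ by moving each $p_i$ in turn around a loop in the fixed curve, avoiding the other marked points. These loops may have arbitrary homology classes. Writing $\tau=\tau(x_1)$, we get from \eqref{eq:reciprocity} that
\[
\tau(x')=\tau,\qquad u(x')=u(x_1)+\sum_i\lambda_i\otimes v_i,
\]
with arbitrary $\lambda_i\in\ZZ^g+\tau\ZZ^g$. In particular the polynomial $\delta(x_1,\cdot)$ vanishes on
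\[
a(x_1)+(\tau-\overline\tau)^{-1}\sum_i\ZZ^g\otimes v_i .
\]
The $v_i$ span, so this is a coset of a subgroup containing a basis of $\CC^g\otimes\CC^r$. Such a coset is Zariski dense. This contradicts the choice of $x_1$.
\end{proof}

\subsection{Rational periods}

\begin{proposition}\label{prop:rational}
Let $\bv$ be a real degree satisfying \eqref{eq:main}, with $m\neq1$, and let $W\subset\cT$ be open and nonempty. There are a neighborhood $\Omega$ of $\bv$ among real degrees and a number $N_0>0$ with the following property. If $\bw$ is an integral degree and $\bw/N\in\Omega$ for some real $N\geq N_0$, then some curve in $W$ carries a regular datum of type $(g,\bw,m)$ of the form $\dlog f$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:datum} and~\ref{prop:general}, there is a point $x\in W$ at which $\omega_x$ is regular. By Lemma~\ref{lem:submersion}, $\beta$ is a submersion there. Both $\omega_x$ and $\beta$ depend linearly on the degree, and we now write $\omega_{x}^{\bv}$ and $\beta_{\bv}$.

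By openness of regularity and the implicit function theorem, there are neighborhoods $W'\subset W$ of $x$ and $\Omega$ of $\bv$, and an open ball $B\subset\RR^{2gr}$, with the following two properties. The datum $\omega_{x'}^{\bv'}$ is regular for all $x'\in W'$ and $\bv'\in\Omega$. Moreover $B\subset\beta_{\bv'}(W')$ for all $\bv'\in\Omega$.

Choose $N_0$ so that $B$ meets $N^{-1}\ZZ^{2gr}$ whenever $N\geq N_0$. Given $\bv'=\bw/N$, choose $x'\in W'$ with $N\beta_{\bv'}(x')$ integral. The regular datum $\omega=N\omega_{x'}^{\bv'}$ has integral residues $w_i$, and its $A$- and $B$-periods lie in $2\pi i\,\ZZ^r$. Hence $f=\exp\int\omega$ is single valued. It is a curve of degree $\bw$ with $\dlog f=\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $m=0$ and for $m=1$, condition (i) says that all $\rho_F$ are nonnegative. Any curve can be translated through a given point, so (ii) and (iii) do not distinguish these two cases either. We may thus assume $m\neq1$.

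Suppose that (i) holds. Proposition~\ref{prop:rational}, applied to $\bw=N\bv$, and Lemma~\ref{lem:dictionary} give (iii). Clearly (iii) implies (ii). Finally, the numbers $\rho_F$ are the same for $\bv$ and $N\bv$, so (ii) implies (i) by Lemmas~\ref{lem:dictionary} and~\ref{lem:necessary}. \qed

\section{Tropical curves}

\subsection{Superabundance and equilibrium}
A \emph{tropical curve of genus $g$ and degree $\bw$} consists of a connected graph $\Gamma$ with $n$ legs and $b_1(\Gamma)=g$, positive lengths on its set $E$ of bounded edges, and a continuous map $\Gamma\to\RR^r$ that is affine on each edge and leg. The slope vectors $\sigma_e$ are required to be integral and to form a flow, with value $w_i$ on the $i$th leg. The vector of lengths lies in the kernel of
\[
c:\RR^E\to\operatorname{Hom}(H_1(\Gamma,\ZZ),\RR^r),\qquad c(\ell)(\gamma)=\sum_e\gamma_e\,\ell_e\,\sigma_e .
\]
Conversely, an integral flow and a positive vector in this kernel define a tropical curve. The curve is \emph{superabundant} if $c$ is not surjective.

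A \emph{network} is a finite graph whose vertices are either \emph{pins}, with fixed positions in $\RR^r$, or \emph{free}. Every free vertex is required to be connected to a pin by a path. Given weights $\ell_e$ on the edges and positions $\varphi$ of the free vertices, the force at a free vertex $P$ is
\[
c_\varphi(\ell)_P=\sum_{e=PP'}\ell_e\big(\varphi(P')-\varphi(P)\big).
\]
A \emph{motion} is defined as before, with $\psi=0$ on the pins. The map $c_\varphi$ is surjective if and only if the only motion is zero, and we then call $\varphi$ \emph{rigid}.

The equilibrium equations $c_\varphi(\ell)=0$ are affine in $\varphi$. Their linear part is, up to sign, the weighted Laplacian $L(\ell)$ on the free vertices, which is positive definite for positive weights. They therefore define a rational map $\ell\mapsto\varphi(\ell)$, regular wherever $L(\ell)$ is invertible. We call the network \emph{full} if this map is dominant. Differentiating the equations gives
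\[
L(\ell)\,d\varphi=c_{\varphi}(d\ell).
\]
So a network is full if and only if there are real weights $\ell$, of any sign, such that $L(\ell)$ is invertible and $\varphi(\ell)$ is rigid.

A marked disc with $m=0$ is a network, whose pins are the boundary vertices and whose edges are the interior edges. A placement $\varphi$ defines a flow on the dual graph. The loops around the interior vertices form a basis of $H_1(\Gamma,\ZZ)$, and in this basis $c$ is $c_\varphi$, up to sign.

The next lemma adapts an argument of Connelly~\cite{Con}.

\begin{lemma}\label{lem:split}
Take a full network, subdivide an edge $e=PP'$ by a new free vertex $Y$, and join $Y$ to some further vertices or new pins. Suppose that the neighbors of $Y$ affinely span $\RR^r$ when the free vertices are in general position. Then the new network is full.
\end{lemma}

\begin{proof}
Choose general weights $\ell$ on the old network. Then $\ell_e\neq0$, the matrix $L(\ell)$ is invertible, and $\varphi(\ell)$ is rigid. By dominance, the neighbors of $Y$ affinely span $\RR^r$.

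Place $Y$ at the midpoint of $e$. Give both halves of $e$ the weight $2\ell_e$, and give the other new edges the weight $0$. All forces vanish. The diagonal entry of the new Laplacian at $Y$ is $4\ell_e$, and its Schur complement is $L(\ell)$. So the new Laplacian is invertible.

Let $\psi$ be a motion of the new network. The sum of its equations for the two halves of $e$ is the equation for $e$. Hence $\psi$ vanishes on the old vertices. Then $\psi(Y)$ annihilates the directions from $Y$ to its neighbors, and these span $\RR^r$. Thus $\psi=0$.
\end{proof}

\begin{proposition}\label{prop:full}
If $\rho_F\geq1$ for all $F$, then there is a marked disc of type $(g,\bv,0)$ whose network is full.
\end{proposition}

\begin{proof}
We use Construction~\ref{con:disc} with $m=0$ and sets $U_1,\ldots,U_g$. Denote the interior vertices by $y_1=o,y_2,\ldots,y_g$. The edges between them are $y_{j-1}y_j$ for $j\geq2$ and $y_1y_j$ for $j\geq3$. Let $X_j\subset\RR^r$ be the set of positions of the pins joined to $y_j$. Its affine span is parallel to $\langle U_j\rangle$. If $g=1$, the position of $y_1$ is a weighted average of pins that affinely span $\RR^r$, and the network is full. Assume from now on that $g\geq2$.

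Apply Lemma~\ref{lem:packing} to the $g$ defects $0,2,3,\ldots,3$. For $s_F\leq2$ the hypothesis follows from \eqref{eq:trivial}. For $s_F\geq3$ it reads $n_F\geq gs_F-(3g-4)$, which is $\rho_F\geq1$. We obtain disjoint independent sets $I_1,\ldots,I_g$, where $I_1$ is a basis, $|I_2|=(r-2)_+$, and $|I_j|=(r-3)_+$ for $j\geq3$.

Choose $i\in I_1$ such that
\[
v_i\notin\langle I_g\rangle\qquad\text{and}\qquad\langle I_g\cup\{i\}\rangle\not\subset\langle I_2\rangle .
\]
If $\langle I_g\rangle\subset\langle I_2\rangle$, any $i$ with $v_i\notin\langle I_2\rangle$ will do. Otherwise any $i$ with $v_i\notin\langle I_g\rangle$ will do. Put $U_g=I_g\cup\{i\}$ and $U_j=I_j$ for $1<j<g$, and let $U_1$ consist of all remaining indices. The set $U_1$ is nonempty, because it contains $I_1\setminus\{i\}$, and for $r=1$ it contains all indices but $i$.

Let $x$ be a general point of $\aff(X_g)$. We claim that
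\begin{equation}\label{eq:spans}
\aff(X_1\cup x)=\RR^r,\qquad \dim\aff(X_2\cup x)\geq r-1,\qquad \dim\aff(X_j\cup x)\geq r-2\quad(j\geq3).
\end{equation}
If $\aff(X_1)\neq\RR^r$, it is a hyperplane parallel to $\langle I_1\setminus\{i\}\rangle$, and it does not contain $X_g$. This proves the first claim. For the second, if $g=2$ then $\dim\aff(X_2)\geq r-1$. If $g\geq3$, then $\aff(X_2)$ has dimension at least $r-2$, and it does not contain $X_g$ by the choice of $i$. For the third, either $\aff(X_j)$ contains $\aff(X_g)$, which has dimension at least $r-2$, or $x$ lies outside $\aff(X_j)$, which has dimension at least $r-3$.

Now regard $x$ as an auxiliary pin. The network in which $y_1$ is joined to $X_1$ and to $x$ is full. For $j=2,\ldots,g$ in turn, subdivide the edge $y_{j-1}x$ by $y_j$, join $y_j$ to $X_j$, and join it to $y_1$ if $j\geq3$. By \eqref{eq:spans}, Lemma~\ref{lem:split} applies at each stage. The final network is full, and it is the network of the disc with one extra edge $y_gx$.

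Write $x$ as an affine combination of the points of $X_g$. Distributing the weight of $y_gx$ over the edges from $y_g$ to $X_g$, with the same coefficients, changes neither the equilibrium equations nor the Laplacian. So the network of the disc is full as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trop}}
Suppose that all $\rho_F$ are at least $1$, and take the disc of Proposition~\ref{prop:full}. The map $\ell\mapsto\varphi(\ell)$ is submersive on a nonempty Zariski open set, which meets the positive orthant. So there is an open set of rigid placements, each in equilibrium for some positive weights. For all large $N$ it contains a placement $\varphi$ with $N\varphi$ integral. The flow of $N\varphi$, with the weights as edge lengths, is a trivalent tropical curve of genus $g$ and degree $N\bv$. It is not superabundant, because $\varphi$ is rigid.

Conversely, take a non-superabundant tropical curve of genus $g$ and degree $N\bv$, and a subspace $F\subsetneq\RR^r$. The map
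\[
c_F:\RR^E\to\operatorname{Hom}(H_1(\Gamma,\ZZ),\RR^r/F)
\]
induced by $c$ is surjective. Modulo $F$, the flow vanishes on the legs with $v_i\in F$. Delete these legs and stabilize the graph. The edges that are pruned lie on no cycle, and edges that are merged define the same column of $c_F$. So the corresponding map for the stabilized graph is still surjective. That graph has at most $3g-3+n_F$ bounded edges, and its vector of lengths is a nonzero element of the kernel. Hence $gs_F\leq3g-4+n_F$, which is $\rho_F\geq1$. \qed

\section{Applications}

\subsection{Proof of Corollary~\ref{cor:almost-all}}
As before we may assume $m\neq1$. Call a real degree \emph{uniform} if any $r$ of its vectors are independent. For such a degree, a subspace $F$ of codimension $s$ contains at most $r-s$ of the vectors. Therefore
\begin{align*}
\rho_F&\geq\rho+(r-s)(g-1),\\
\rho_F+s-m(s-1)&\geq\rho+r-m(r-1)+(r-s)(g+m-2).
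\end{align*}
The right side of the first line is nonnegative, and so is that of the second if $m\geq2$. Thus uniform degrees satisfy \eqref{eq:main}.

The uniform degrees form an open cone in the space of tuples with sum zero, and its complement has measure zero. Let $K$ be a compact set of uniform degrees of norm $1$. Cover it by finitely many of the neighborhoods $\Omega$ of Proposition~\ref{prop:rational}. By Lemma~\ref{lem:dictionary}, all but finitely many integral points of the cone over $K$ have the required property. By choosing $K$ large, we can make the lower density of the integral points of this cone as close to $1$ as we wish. \qed

\subsection{Proof of Corollary~\ref{cor:dense}}
Apply Proposition~\ref{prop:rational} with $m=0$. Every nonempty open subset of $\cT$ contains a pointed curve that carries a map $f$ of degree $N\bv$ for some integer $N\geq1$. On this curve, $N\sum_i\langle\chi,v_i\rangle p_i$ is the divisor of the composite of $f$ with the character $\chi$. \qed

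\begin{example}
Take $r=n-1$ and $\bv=(e_1,\ldots,e_r,-e_1-\cdots-e_r)$. A pointed curve carries a map of degree $N\bv$ exactly when all the differences $p_i-p_j$ are $N$-torsion. The degree is uniform, and $\rho=1-(n-4)(g-1)$. For $g\geq2$, unobstructed examples thus exist precisely when $n\leq4$ or $(g,n)=(2,5)$. The last case is Example~\ref{ex:five}.
\end{example}

\begin{example}
Let $r=5$ and $n\geq7$. Take the five vectors of Example~\ref{ex:five} in the first four coordinates, and $n-5$ nonzero vectors with sum zero on the last coordinate axis $F$. Then $\rho=n-2g-3$ can be arbitrarily large, while $\rho_F=2-g$.

For $g\geq3$, every curve of degree $N\bv$ is therefore obstructed. For $g=2$ we have $\rho\geq0$ and $\rho_F=0$. Any other line contains at most one of the vectors, so it satisfies the inequality, and subspaces of codimension at most $3$ satisfy it by \eqref{eq:trivial}. For large $N$ there are then unobstructed families of dimension $n-7$ up to translation, and yet every tropical curve of genus $2$ and degree $N\bv$ is superabundant.
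\end{example}

\section*{Index of notation}

\noindent
\begin{tabular}{p{26mm}p{88mm}p{30mm}}
\hline
$\bv$ & the degree, a tuple of $n$ vectors with sum zero & Introduction\\
$s_F$, $n_F$ & the codimension of $F$, and the number of $v_i$ outside $F$ & Introduction\\
$\rho$, $\rho_F$ & expected dimensions, up to translation & Introduction\\
$D$, $Q$ & the divisors $\sum p_i$ and $\sum q_j$ & Section 1\\
$\cN_f$ & the logarithmic normal sheaf & Section 1\\
$\mu_\omega$ & the multiplication map of a datum & Section 1\\
$\varphi$, $\psi$ & a placement and a motion & Section 2.1\\
$\omega_x$, $\beta$ & the datum with imaginary periods, and its period map & Section 3.1\\
$c_\varphi$, $L(\ell)$ & the force map and the Laplacian of a network & Section 4.1\\
\hline
\end{tabular}

\end{document}
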